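\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Rr}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\Ssbar}{\overline{\mathcal{S}}}
\newcommand{\Xx}{\mathcal{X}}
\newcommand{\Zz}{\mathcal{Z}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\trank}{\operatorname{rank}_{\otimes}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\detp}{\operatorname{det}_{+}}
\newcommand{\spn}[1]{\|#1\|_{\mathrm{sp}}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{An Eckart--Young theorem for random tensors and the existence of best low-rank approximations}
\author{Claude}
\date{Autonomous unpublished manuscript}

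\begin{document}
\maketitle

\begin{abstract}
De Silva and Lim showed that real tensors can fail to have a best rank-$r$ approximation on a set of positive volume. They concluded that such failures are not rare, and that they stand in the way of an Eckart--Young theorem for tensors. We prove that in high dimensions the failures are exponentially rare. Fix an order $k\ge3$ and let all dimensions be comparable to $n$. Outside a fraction $e^{-cn}$ of the unit sphere, every tensor has a best rank-$r$ approximation for every $r\le c\sqrt n/\log n$. For order $3$ and rank $2$ the fraction of failures is $e^{-\Theta(n)}$.

We also identify the optimum. For a Gaussian tensor and $r\le n^{1/9}$, the best rank-$r$ approximation agrees term by term with the sum of the $r$ leading singular terms, up to an error that tends to zero in probability, although each term has norm of order $\sqrt n$. Thus the Eckart--Young theorem is asymptotically true for most tensors.

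The proofs need no classification of the limits of rank-$r$ tensors. We show that a limit whose multilinear singular values are nearly equal has rank $r$, and that a limit whose multilinear singular values are not nearly equal cannot be the best fit to a random tensor.
\end{abstract}

\noindent\textbf{Key words.} tensor rank, border rank, low-rank approximation, Eckart--Young theorem, random tensors, Kac--Rice formula, \textsc{candecomp}/\textsc{parafac} degeneracy

\smallskip
\noindent\textbf{AMS subject classifications.} 15A69, 15A18, 41A50, 60B20, 60G15

\section{Introduction}

The best rank-$r$ approximation problem for $A\in\Rr^{d_1\times\dots\times d_k}$ asks for
\[
\operatorname*{argmin}\nolimits_{\trank(B)\le r}\|A-B\|,
\]
where $\|\cdot\|$ is the Frobenius norm and $\trank(B)$ is the least number of decomposable tensors with sum $B$. For matrices, the Eckart--Young theorem says that one should keep the $r$ largest singular values, and that the squared error is then $\|A\|^2-s_1^2-\dots-s_r^2$.

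Singular values make sense in every order \cite{Lim}. Let $\Xx$ be the manifold of decomposable tensors of unit norm. A \emph{singular point} of $A$ is a critical point $X$ of $\ip{A}{\cdot}$ on $\Xx$ with $s=\ip{A}{X}>0$, and $s$ is its \emph{singular value}. So the Eckart--Young theorem can be stated for tensors. De Silva and Lim \cite{dSL} pointed out that it fails at the first step: for $k\ge3$ the minimum need not exist. In order $3$ they found an open set of tensors with no best rank-$2$ approximation.

This shows that the probability of failure is positive, but not how large it is. For a Gaussian $2\times2\times2$ tensor it equals $1-\pi/4$, by \cite[Theorem 8.1]{dSL} and \cite{BF}. We ask what happens in large tensor spaces.

\subsection{Summary}

Throughout, $k\ge3$ and $L\ge1$ are fixed, $n\le d_1,\dots,d_k\le Ln$, and $n$ is sufficiently large in terms of $k$ and $L$. The letters $c,C$ denote positive constants that depend only on $k,L$ and may change from line to line. The tensor $G\in\Rr^{d_1\times\dots\times d_k}$ has independent standard Gaussian entries. The probability that $G$ has a scale-invariant property is the fraction of the unit sphere on which the property holds.

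There are two main results.

\begin{theorem}[ill-posedness is exponentially rare]\label{thm:exist}
With probability at least $1-e^{-cn}$, the tensor $G$ has a unique best rank-$r$ approximation $B_r$ for every $r\le c\sqrt n/\log n$. On the other hand, if $k=3$, then $G$ has no best rank-$2$ approximation with probability at least $e^{-Cn}$.
\end{theorem}

Almost surely $G$ has finitely many singular points. List them as $X_1,X_2,\dots$, with singular values $s_1\ge s_2\ge\cdots$.

\begin{theorem}[Eckart--Young for random tensors]\label{thm:EY}
Let $r\le c\sqrt n/\log n$ and $\eta=(r\log n)^k\,n^{1-k/2}$.
\begin{enumerate}
\item[\rm(1)] With probability at least $1-e^{-c\log^2n}$, both $\|G-B_r\|^2$ and $\|G-\sum_{a\le r}s_aX_a\|^2$ differ from $\|G\|^2-s_1^2-\dots-s_r^2$ by at most $C\eta$.
\item[\rm(2)] With probability at least $1-Cr\eta-e^{-c\log^2n}$, we have $B_r=\sum_{a\le r}\lambda_aY_a$ with $\lambda_a>0$, $Y_a\in\Xx$, and
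\[
\sum\nolimits_{a=1}^r\|\lambda_aY_a-s_aX_a\|^2\le C\eta .
\]
\end{enumerate}
In particular, if $r\le n^{1/9}$, then $r\eta\to0$ and $\|B_r-\sum_{a\le r}s_aX_a\|\to0$ in probability.
\end{theorem}

The errors in Theorem~\ref{thm:EY} are absolute. For comparison, $\|G\|^2$ has order $n^k$, and $s_1^2,\dots,s_r^2$ have order $n$. Along the way we obtain three further results.

\begin{enumerate}
\item \textbf{Rank cannot jump at a balanced tensor.} Suppose $T$ has border rank at most $r$ and its multilinear singular values satisfy $\sum_{j\le k}\sum_{a\le r}(\sigma_{j,a}^2-1)^2<1/k$. Then $T$ has rank $r$ (Theorem~\ref{thm:rigid}). The threshold is independent of $r$ and of the dimensions.

\item \textbf{Unbalanced tensors fit badly.} We bound the correlation of $G$ with every tensor of border rank at most $r$ in terms of that tensor's multilinear singular values (Theorem~\ref{thm:gain}).

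\item \textbf{The optimum is well conditioned.} The factor matrices of $B_r$ are nearly orthonormal, and its coefficients are all close to an explicit number $u$ (Corollary~\ref{cor:shape}). For $n\times n\times n$ tensors, $u\approx2.87\sqrt n$.
\end{enumerate}

\subsection{Relation to prior work}

Nonexistence of best approximations underlies the diverging components seen in \textsc{candecomp}/\textsc{parafac} computations; see \cite{dSL,Steg}. Over $\mathbb C$, Qi, Micha{\l}ek, and Lim \cite{QML} showed that it has probability zero. Over $\Rr$, Evert and De Lathauwer \cite{EDL} proved existence in explicit balls around tensors of low rank. A random tensor is far from every such ball. We know of no earlier result showing that the failure probability in $\Rr^{n\times n\times n}$ tends to zero, even for $r=2$.

An exact Eckart--Young decomposition should not be expected; see \cite{VNVM} for its generic nonexistence over $\mathbb C$. The closest positive result is due to Draisma, Ottaviani, and Tocino \cite{DOT}. Under a condition on the format, they show that the critical rank-$r$ approximations of a general tensor lie in the span of all its complex critical rank-one approximations. Theorem~\ref{thm:EY} is approximate, but it uses only the first $r$ real ones, with the same coefficients as for matrices.

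The case $r=1$ is the ground state problem for a spherical spin glass. For symmetric tensors the largest critical values were described by Subag and Zeitouni \cite{SZ}. For nonsymmetric tensors see Subag \cite{Sub}, Dartois and McKenna \cite{DM}, Bates and Sohn \cite{BS}, and Chen and Mourrat \cite{CM}. We claim no novelty for the leading order of $s_1$. We need it with error $O(\log n/\sqrt n)$, so we include a proof.

Several of our methods are borrowed. Theorem~\ref{thm:rigid} is a quantitative use of the convexity of Kempf and Ness \cite{KN}; the instability of proper degenerations of a diagonal tensor is used by Bl\"aser and Lysikov \cite{BL}. Lemma~\ref{lem:compare} is an exponential form of Slepian's inequality in the style of Stojnic \cite{Sto}. Lemma~\ref{lem:negative} follows Talagrand's method for lower tails of partition functions \cite{Tal}, and \eqref{eq:threelines} is a variant of Beigi's bound on quantum maximal correlation \cite{Bei}. Conditioning on a critical point and then bounding the field on bands around it is an idea of Huang and Sellke \cite{HS}. Our use of Ehrhard's inequality follows Paouris and Valettas \cite{PV}, and the passage from small variance to many near-maximizers is Chatterjee's \cite{Cha}.

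\subsection{Outline of the paper}

Section~\ref{sec:basics} fixes notation and collects Gaussian tools. Section~\ref{sec:rigid} proves the deterministic rank criterion. Section~\ref{sec:gain} bounds how well a low-rank tensor can fit $G$, and Section~\ref{sec:peaks} studies the largest singular values. Sections~\ref{sec:volume} and~\ref{sec:EY} prove Theorems~\ref{thm:exist} and~\ref{thm:EY}.

\section{Tensors and Gaussian fields}\label{sec:basics}

\subsection{Notation}

Let $\Ss_r$ be the set of tensors of rank at most $r$. Its closure $\Ssbar_r$ is the set of tensors of \emph{border rank} at most $r$. As in \cite{dSL}, a point of $\Ssbar_r$ nearest to $G$ is a \emph{weak solution}. A weak solution always exists. It is almost surely unique, since almost every point has a unique nearest point in a given closed set. The best rank-$r$ approximations are exactly the weak solutions that lie in $\Ss_r$. A weak solution maximizes the \emph{gain}
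\[
\Gamma(B)=\|G\|^2-\|G-B\|^2=2\ip{G}{B}-\|B\|^2 .
\]

We write $B_{(j)}$ for the $j$th unfolding of $B$, a matrix with $d_j$ rows. Its singular values $\sigma_{j,1}(B)\ge\sigma_{j,2}(B)\ge\cdots$ are the \emph{multilinear singular values}, and their sum is $\|B_{(j)}\|_*$. If $B\in\Ssbar_r$, at most $r$ of them are nonzero. The spectral norm is $\spn{A}=\max_{X\in\Xx}\ip{A}{X}$. Unmarked norms are Frobenius norms, also for matrices.

A matrix with subscript $j$, written in front of a tensor, acts on the $j$th factor. We abbreviate $Q_1\cdots Q_kK$ to $Q\cdot K$. For $Y_a=\mathbf y_a^1\otimes\dots\otimes\mathbf y_a^k$ with unit vectors $\mathbf y^j_a$, put
\[
\theta(Y_1,\dots,Y_r)^2=\sum\nolimits_j\sum\nolimits_{a\ne b}\ip{\mathbf y_a^j}{\mathbf y_b^j}^2 .
\]
Then
\begin{equation}\label{eq:overlap}
\sum\nolimits_{a\ne b}|\ip{Y_a}{Y_b}|\le\theta(Y_1,\dots,Y_r)^k .
\end{equation}

\subsection{The number $u$}

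For $y>0$ define $w_j=w_j(y)>0$, $z_j$ and $u=u(y)$ by
\[
w_j(w_j+y)=d_j,\qquad z_j=y/w_j,\qquad u=y+w_1+\dots+w_k .
\]
From now on $y$ is the solution of
\begin{equation}\label{eq:y}
\sum\nolimits_j d_j\log(1+z_j)=yu .
\end{equation}

\begin{lemma}\label{lem:constants}
Equation \eqref{eq:y} has a unique positive solution. At this solution $y,w_j,u\in[c\sqrt n,C\sqrt n]$, and
\[
u'(y)=1-\sum\nolimits_j\frac{w_j^2}{d_j+w_j^2}\ge c .
\]
\end{lemma}

\begin{proof}
Since $d_j=y^2(1+z_j)/z_j^2$, equation \eqref{eq:y} reads $\sum_ja(z_j)=1$, where
\[
a(z)=\frac{(1+z)\log(1+z)}{z^2}-\frac1z=\int_0^1\frac{x\,dx}{1+z(1-x)} .
\]
The function $a$ decreases strictly from $1/2$ to $0$, and $z_j$ increases from $0$ to $\infty$ as a function of $y/\sqrt{d_j}$. As $k\ge3$, there is a unique solution, and all $z_j$ lie in $[c,C]$. Next, $-w_j'(y)=w_j^2/(d_j+w_j^2)=1/(2+z_j)$. Hence $u'(y)=\sum_j\bigl(a(z_j)-1/(2+z_j)\bigr)$. Each term is positive because $\log(1+z)>2z/(2+z)$, and compactness gives the uniform bound.
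\end{proof}

\subsection{Gaussian tools}

Besides Slepian's inequality and Gaussian concentration for Lipschitz functions, we use three facts about a standard Gaussian vector $g$.

\emph{Ehrhard's inequality} \cite{Ehr}. If $N$ is a norm, then the standard normal quantile of $\Pp(N(g)\le x)$ is a concave function of $x>0$.

\emph{Maurey's inequality} \cite{Mau}. For measurable $\mathcal A$, we have $\E\exp(\operatorname{dist}(g,\mathcal A)^2/4)\le1/\Pp(g\in\mathcal A)$.

\emph{The Kac--Rice formula} \cite{AW}. Let $f(x)=\ip{g}{\varphi(x)}$, where $\varphi$ is a smooth immersion of a compact Riemannian manifold. Then $f$ is almost surely a Morse function, and for measurable $\chi\ge0$,
\[
\E\sum_{x\text{ local max}}\chi(g,x)=\int p_x\,\E\bigl[\chi(g,x)\detp(-\nabla^2f(x))\bigm|\nabla f(x)=0\bigr]\,dx .
\]
Here $p_x$ is the density of $\nabla f(x)$ at $0$, and $\detp H$ is $\det H$ if $H$ is positive definite and $0$ otherwise. In this finite-dimensional setting the statement is Sard's theorem and the area formula for the map $(g,x)\mapsto g$ on $\{\nabla f(x)=0\}$. The law of the Hessian is allowed to be degenerate.

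\begin{lemma}\label{lem:compare}
Let $F$ be a centered Gaussian field on a product of unit spheres in $\Rr^{m_j}$, where $m_j\le d_j$. Suppose its covariance is $\xi(\ip{v_1}{v_1'},\dots,\ip{v_k}{v_k'})$, where $\xi$ is a multiaffine polynomial with nonnegative coefficients and no constant term. Let $\xi_0$ and $\xi_j$ be the values of $\xi$ and $\partial_j\xi$ at $(1,\dots,1)$. Then for all $\lambda,\tau_j>0$,
\[
2\log\E e^{\lambda\max F}\le\lambda^2\xi_0+\sum\nolimits_j\bigl(\lambda^2\xi_j/\tau_j+d_j\log(1+\tau_j)\bigr).
\]
\end{lemma}

\begin{proof}
On $[-1,1]^k$ we have $1-\prod_{j\in J}t_j\le\sum_{j\in J}(1-t_j)$. Let $g_0\in\Rr$ and $h_j\in\Rr^{m_j}$ be independent standard Gaussians. Then $F+(\sum_j\xi_j-\xi_0)^{1/2}g_0$ has the same variance as $\sum_j\sqrt{\xi_j}\ip{h_j}{v_j}$, and its covariances are at least as large. By Slepian's inequality,
\[
e^{\lambda^2(\sum_j\xi_j-\xi_0)/2}\,\E e^{\lambda\max F}\le\prod\nolimits_j\E e^{\lambda\sqrt{\xi_j}\|h_j\|}.
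\]
Now use $2a\|h\|\le a^2(1+\tau)/\tau+\|h\|^2\tau/(1+\tau)$ and integrate.
\end{proof}

Taking $\xi=t_1\cdots t_k$, $\lambda=y$ and $\tau_j=z_j$, and using \eqref{eq:y}, we obtain
\begin{equation}\label{eq:uppertail}
\Pp(\spn{G}\ge u+h)\le e^{-yh}.
\end{equation}

\section{Rank cannot jump at a balanced tensor}\label{sec:rigid}

This section is deterministic. For $T\in\Ssbar_r$ put
\[
\Phi_r(T)=\sum\nolimits_{j=1}^k\sum\nolimits_{a=1}^r\bigl(\sigma_{j,a}(T)^2-1\bigr)^2 .
\]

\begin{theorem}\label{thm:rigid}
If $T\in\Ssbar_r$ and $k\Phi_r(T)<1$, then $\trank(T)=r$. If $k\Phi_r(T)\le1/4$, then every decomposition $T=\sum_{a=1}^r\lambda_aY_a$ with $\lambda_a>0$ and $Y_a\in\Xx$ satisfies
\[
\sum\nolimits_a(\lambda_a-1)^2+\theta(Y_1,\dots,Y_r)^2\le C\,\Phi_r(T).
\]
\end{theorem}

\begin{proof}
Every unfolding of $T$ has rank $r$, since $\Phi_r(T)<1$. Suppose first that $T$ is a sum of $r$ decomposable tensors. Its factor matrices then have full column rank. Write them in polar form $Q_je^{H_j}$, where $Q_j$ has orthonormal columns and $H_j$ is symmetric.

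We may multiply the $j$th factor matrix on the right by $e^{D_j}$, for diagonal matrices with $\sum_jD_j=0$, without changing the terms of the decomposition. Choose the rescaling that minimizes $b^2=\sum_j\|H_j\|^2$. The minimum exists because the column norms of the factor matrices lie in $[e^{-b},e^b]$. The derivative of $b^2$ in the direction $(D_j)$ is $2\sum_j\tr(D_jH_j)$. Hence, at the minimum, all $H_j$ have the same diagonal.

Let $\mathbf I=\sum_{a\le r}\ee_a^{\otimes k}$, and let $\mathbf H=H_1+\dots+H_k$ act on $\Rr^{r\times\dots\times r}$. The eigenvalues of $\mathbf H$ lie in $[-\sqrt k\,b,\sqrt k\,b]$. Since $k\ge3$, the off-diagonal entries of the $H_j$ occupy distinct off-diagonal positions of $\mathbf H\mathbf I$. Their diagonals are equal and so do not cancel. Thus $\|\mathbf H\mathbf I\|\ge b$.

The tensor $T'=e^{\mathbf H}\mathbf I$ satisfies $T=Q\cdot T'$, so it has the same multilinear singular values as $T$. Therefore
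\[
\ip{\mathbf H(e^{2\mathbf H}-1)\mathbf I}{\mathbf I}=\sum\nolimits_j\tr\bigl(H_j(T'_{(j)}T'^{\top}_{(j)}-I)\bigr)\le b\sqrt{\Phi_r(T)} .
\]
The function $(e^{2x}-1)/x$ is increasing, so the left side is at least $b(1-e^{-2\sqrt k\,b})/\sqrt k$. This gives
\begin{equation}\label{eq:rigid}
1-e^{-2\sqrt k\,b}\le\sqrt{k\Phi_r(T)} .
\end{equation}
If $k\Phi_r(T)\le1/4$, then $b\le C\sqrt{\Phi_r(T)}$. The Gram matrices $e^{2H_j}$ of the factor matrices are then within $C\sqrt{\Phi_r(T)}$ of $I$ in Frobenius norm, which proves the second assertion.

For the first assertion, apply \eqref{eq:rigid} along a sequence in $\Ss_r$ converging to $T$. The rescaled factor matrices stay bounded, so a subsequence converges to an $r$-term decomposition of $T$.
\end{proof}

When applying the theorem we use that $\Phi_r(T)\le9\sum_{j,a}(\sigma_{j,a}(T)-1)^2$ whenever the last sum is at most $1$.

\section{The gain of a low-rank tensor}\label{sec:gain}

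In this section $1\le r\le\sqrt n$.

\begin{theorem}\label{thm:gain}
Let $0\le t\le n$. With probability at least $1-2e^{-t}$, every $B\in\Ssbar_r$ satisfies
\begin{equation}\label{eq:gain}
\Gamma(B)\le ru^2-\sum_{j=1}^k\frac{w_j}{u}\sum_{a=1}^r\bigl(\sigma_{j,a}(B)-u\bigr)^2+C(r^2\log n+t).
\end{equation}
\end{theorem}

We first reduce to a single orbit of the orthogonal groups. Let $Q=(Q_1,\dots,Q_k)$ range over tuples of $d_j\times r$ matrices with orthonormal columns.

\begin{proposition}\label{prop:orbit}
If $K\in\Rr^{r\times\dots\times r}$ and $\|K\|\le n^{2k}$, then
\[
\log\E\exp\max_Q\ip{G}{Q\cdot K}\le\tfrac12\|K\|^2+\sum\nolimits_jw_j\|K_{(j)}\|_*+\tfrac12ry^2+Cr^2\log n .
\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:gain}, assuming Proposition~\ref{prop:orbit}]
Without its error term, the right side of \eqref{eq:gain} equals
\[
J(B)=ryu+2\sum\nolimits_jw_j\|B_{(j)}\|_*-(1-y/u)\|B\|^2 .
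\]
Except with probability $e^{-n}$ we have $\|G\|\le n^k$. Then $\Gamma(B)\le J(B)$ whenever $\|B\|>n^{2k}$. Every other $B\in\Ssbar_r$ has the form $Q\cdot B_0$, where $B_0\in\Rr^{r\times\dots\times r}$ has border rank at most $r$ and norm at most $n^{2k}$ \cite[Theorem 5.2]{dSL}.

The set of such $B_0$ has an $n^{-4k}$-net with at most $n^{Cr^2}$ points. Indeed, the entries of a rank-$r$ tensor in $\Rr^{r\times\dots\times r}$ are polynomials of degree $k$ in $kr^2$ variables. Take a grid of mesh $n^{-5k}$ in $[-2n^{2k},2n^{2k}]^{r^k}$. The cell containing the tensor is determined by the signs of $n^{O(1)}$ such polynomials. By \cite{PR}, $m$ polynomials of degree at most $k$ in $\ell\le m$ variables realize at most $(Cm/\ell)^\ell$ sign patterns. So at most $n^{Cr^2}$ closed cells cover our set.

For a net point $B_0$, Proposition~\ref{prop:orbit} with $K=(y/u)B_0$ says that
\[
\log\E\exp\Bigl(\frac{y}{2u}\max_Q\Gamma(Q\cdot B_0)\Bigr)\le\frac{y}{2u}J(B_0)+Cr^2\log n .
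\]
Apply Markov's inequality and a union bound. Passing to the nearest net point changes $\Gamma$ and $J$ by at most $1$.
\end{proof}

\subsection{A determinant estimate}

Let $m_j=d_j-r$ and $K\in\Rr^{r\times\dots\times r}$. Let $\Lambda_j$ be symmetric $r\times r$ matrices, and let $S_j$ be positive definite with $S_j^2\succeq K_{(j)}K_{(j)}^\top$. On tuples $\Delta$ of matrices $\Delta_j\in\Rr^{m_j\times r}$, consider the quadratic form
\begin{equation}\label{eq:H}
H(\Delta)=\sum\nolimits_j\tr(\Delta_j\Lambda_j\Delta_j^\top)-2\sum\nolimits_{i<j}\ip{G^{ij}}{\Delta_i\Delta_jK},
\end{equation}
where the $G^{ij}$ are independent standard Gaussian tensors of the appropriate sizes. Put
\[
V=\sum\nolimits_{i<j}w_iw_j\ip{S_i^{-1}K}{S_j^{-1}K}.
\]

\begin{lemma}\label{lem:det}
Uniformly in $K$, $\Lambda_j$ and $S_j$,
\[
\bigl(\E\detp(H)^2\bigr)^{1/2}\le n^{Cr^2}e^{-V}\prod_j\Bigl(\frac{m_j}{ew_j}\Bigr)^{m_jr}\det(S_j)^{m_j}\,e^{w_j\tr(\Lambda_jS_j^{-1})}.
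\]
\end{lemma}

We will write the determinant as a negative power of an integral and apply the following lemma.

\begin{lemma}\label{lem:negative}
Let $a,a'$ be independent copies of a bounded random vector, and let $M=\E e^{(1+\varepsilon)\ip{a}{a'}}$ with $\varepsilon>0$. For a standard Gaussian vector $g$, put $\Zz(g)=\E_a e^{\ip{g}{a}-\|a\|^2/2}$. Then $\E\Zz^{-4}\le128M(32M^2)^{16/\varepsilon}$.
\end{lemma}

\begin{proof}
We have $\E\Zz=1$ and $1\le\E\Zz^2=\E e^{\ip{a}{a'}}\le M$. The Paley--Zygmund inequality gives $\Pp(\Zz\ge1/2)\ge1/(4M)$. The vector $\nabla\log\Zz$ is the mean of $a$ under the tilted law, so Jensen's inequality gives $\E[\Zz^2\exp(\varepsilon\|\nabla\log\Zz\|^2)]\le M$. Put $\ell^2=\varepsilon^{-1}\log(32M^2)$. It follows that the set
\[
\mathcal A=\{\Zz\ge1/2,\ \|\nabla\log\Zz\|\le\ell\}
\]
has probability at least $1/(8M)$. Since $\log\Zz$ is convex, $\log\Zz(g)\ge-\log2-\ell\operatorname{dist}(g,\mathcal A)$ for all $g$. Hence $\Zz^{-4}\le16\exp(16\ell^2+\operatorname{dist}(g,\mathcal A)^2/4)$. Now apply Maurey's inequality.
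\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:det}]
Let $\tilde H$ be the form in variables $\Xi_j$ obtained by substituting $\Delta_j=\sqrt{w_j/m_j}\,\Xi_jS_j^{-1/2}$ in $H$. It has $N=r\sum_jm_j$ variables and the nonrandom trace $\tau=\sum_jw_j\tr(\Lambda_jS_j^{-1})$. The claim is equivalent to
\[
\bigl(\E\detp(\tilde H)^2\bigr)^{1/2}\le n^{Cr^2}e^{\tau-N-V}.
\]
Note that $N,V\le Cnr$, since $\|S_j^{-1}K\|^2\le r$. If $\tau>n^3$, the claim follows from $\detp\tilde H\le(\tau/N)^N\le e^{\tau/2}$. So assume $\tau\le n^3$.

\textsc{Reduction to an integral.} Suppose $\tilde H$ is positive definite. Its operator norm is then at most $n^3$, and
\[
\det(\tilde H)^{-1/2}=\E_\Xi\exp\tfrac12\bigl(\|\Xi\|^2-\tilde H(\Xi)\bigr)
\]
for standard Gaussian $\Xi$. In the QR decomposition $\Xi_j=O_jP_j$, the frame $O_j$ is uniformly distributed and independent of $P_j$. The entries of $P_j$ are independent: they are $\chi$ variables with $m_j,\dots,m_j-r+1$ degrees of freedom on the diagonal, and standard Gaussians above it. With probability at least $n^{-Cr^2}$, every $P_j$ is within $n^{-5}$ of $\sqrt{m_j}\,I$. On this event, replacing $P_j$ by $\sqrt{m_j}\,I$ changes the exponent by at most $1$. Put $g=(G^{ij})_{i<j}$ and
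\[
a=\bigl(\sqrt{w_iw_j}\,(O_iS_i^{-1/2})(O_jS_j^{-1/2})K\bigr)_{i<j},
\]
so that $\|a\|^2=V$. We have shown that
\[
\det(\tilde H)^{-1/2}\ge n^{-Cr^2}e^{(N-\tau+V)/2}\Zz(g).
\]
By Lemma~\ref{lem:negative}, it remains to prove that $M\le n^{Cr^2}$ for some constant $\varepsilon>0$.

\textsc{The second moment.} Let $U_j=O_j^\top O_j'$. Then $\ip{a}{a'}=\sum_{i<j}w_iw_j\varphi_{ij}(1/2)$, where
\[
\varphi_{ij}(\zeta)=\bigl\langle K,(S_i^{-\zeta}U_iS_i^{\zeta-1})(S_j^{\zeta-1}U_jS_j^{-\zeta})K\bigr\rangle
\]
and the pairing is extended bilinearly to complex tensors. If $\operatorname{Re}\zeta=1$, move the $i$th factor to the left side of the pairing by transposing it. The matrices $S_l^{\zeta-1}$ are unitary and $S_l^{-\zeta}K_{(l)}$ has operator norm at most $1$. So the two sides have norms at most $\|U_i\|$ and $\|U_j\|$. If $\operatorname{Re}\zeta=0$, move the $j$th factor instead, with the same result. The three lines theorem gives
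\begin{equation}\label{eq:threelines}
|\varphi_{ij}(1/2)|\le\|U_i\|\,\|U_j\| .
\end{equation}
By Cauchy--Schwarz and Lemma~\ref{lem:constants}, $(\sum_jw_j\|U_j\|)^2\le(1-c)\sum_j(d_j+w_j^2)\|U_j\|^2$. Therefore
\[
\ip{a}{a'}\le\tfrac12(1-c)\sum\nolimits_jd_j\|U_j\|^2 .
\]
The $U_j$ are independent $r\times r$ corners of Haar orthogonal matrices. The density of $U_j$ is proportional to $\det(I-U^\top U)^{(m_j-2r-1)/2}$ on the unit ball of the operator norm \cite[Chapter 7]{Eat}. Integrating over $|U_{ab}|\le1/n$ shows that the normalizing factor is at most $n^{Cr^2}$. So the density is at most $n^{Cr^2}\exp(-(m_j-2r-1)\|U\|^2/2)$, and it is supported in $[-1,1]^{r\times r}$. Choose a constant $\varepsilon>0$ with $(1+\varepsilon)(1-c)d_j\le m_j-2r-1$ for all $j$. Then $M\le n^{Cr^2}$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:orbit}}

Let $\delta=1/n$, let $h_j\in\Rr^{d_j\times r}$ be independent standard Gaussian matrices, and put
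\[
f(Q)=\ip{G}{Q\cdot K}+\delta\sum\nolimits_j\ip{h_j}{Q_j},\qquad S_j=\bigl(K_{(j)}K_{(j)}^\top+\delta^2I\bigr)^{1/2}.
\]
By Jensen's inequality in $h$, it suffices to bound $\E e^{\max f}$. This is at most the expected sum of $e^f$ over all local maxima. We apply the Kac--Rice formula on the product of Stiefel manifolds with the Frobenius metric. By orthogonal invariance the integrand is constant, so we evaluate it at $Q_j=\left[\begin{smallmatrix}I\\0\end{smallmatrix}\right]$.

A tangent vector there has components $\dot Q_j=\left[\begin{smallmatrix}A_j\\ \Delta_j\end{smallmatrix}\right]$ with $A_j$ skew-symmetric, and geodesics satisfy $\ddot Q_j=-Q_j\dot Q_j^\top\dot Q_j$. Call the $A$-directions \emph{vertical} and the $\Delta$-directions \emph{horizontal}. Let $g^0=(G^0,h_1^0,\dots,h_k^0)$ consist of the leading $r\times\dots\times r$ block of $G$ and the top $r\times r$ blocks of the $h_j$. Differentiating $f$ gives the following facts.

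\begin{enumerate}
\item The value of $f$, the vertical gradient, and the vertical block $H_{\mathrm v}$ of $-\nabla^2f$ are linear in $g^0$, with coefficients at most $n^C$. The vertical gradient has dimension at most $kr^2$ and covariance at least $\delta^2I$. Its density at $0$ is thus at most $n^{Cr^2}$.

\item The horizontal gradient depends only on the remaining rows of the $h_j$ and on the entries of $G$ with exactly one index above $r$. Its $k$ blocks are independent, and the $j$th has independent rows of covariance $S_j^2$. Its density at $0$ is $\prod_j(2\pi)^{-m_jr/2}\det(S_j)^{-m_j}$.

\item The horizontal block of $-\nabla^2f$ is the form \eqref{eq:H}. Here $\Lambda_j$ is the symmetric part of $G^0_{(j)}K_{(j)}^\top+\delta h_j^0$, and $G^{ij}$ is the block of $G$ in which exactly the indices $i$ and $j$ exceed $r$. The $G^{ij}$ are independent of $g^0$ and of the gradient.
\end{enumerate}

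By Fischer's inequality, $\detp(-\nabla^2f)\le|\det H_{\mathrm v}|\detp H$. Integrate out the $G^{ij}$ using Lemma~\ref{lem:det}. The random part of the resulting exponent is
\[
f+\sum\nolimits_jw_j\tr(\Lambda_jS_j^{-1})=\ip{g^0}{\ell},\qquad
\ell=\Bigl(K+\sum\nolimits_jw_jS_j^{-1}K,\ \bigl(\delta I+\delta w_jS_j^{-1}\bigr)_j\Bigr).
\]
Expanding the square gives
\[
\tfrac12\|\ell\|^2=\tfrac12\|K\|^2+\tfrac12kr\delta^2+\sum\nolimits_jw_j\tr S_j+\tfrac12r\sum\nolimits_jw_j^2+V .
\]
Given $\nabla f=0$, the vector $g^0$ is standard Gaussian on a linear subspace. A shift of its mean gives
\[
\E\bigl[e^{\ip{g^0}{\ell}}|\det H_{\mathrm v}|\bigm|\nabla f=0\bigr]\le n^{Cr^2}e^{\|\ell\|^2/2}.
\]
Finally, the $j$th Stiefel manifold has volume
\[
2^{r(r-1)/4}\prod\nolimits_{a=1}^r\operatorname{vol}(\mathbb S^{d_j-a})\le n^{Cr^2}(2\pi e/m_j)^{m_jr/2}.
\]
When we multiply these bounds, both $e^{V}$ and the determinants of the $S_j$ cancel. We are left with
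\[
\log\E e^{\max f}\le\tfrac12\|K\|^2+\sum_jw_j\tr S_j+\frac r2\sum_j\Bigl(m_j\log\frac{m_j}{w_j^2}-m_j+w_j^2\Bigr)+Cr^2\log n .
\]
Here $\tr S_j\le\|K_{(j)}\|_*+r\delta$, and replacing $m_j$ by $d_j$ costs $O(r^2)$. The last sum then becomes $\sum_j(d_j\log(1+z_j)-yw_j)$, which equals $y^2$ by \eqref{eq:y}. \qed

\section{The largest singular values}\label{sec:peaks}

To use Theorem~\ref{thm:gain} we must show that the gain $ru^2$ is nearly attained. We begin with rank one.

\begin{proposition}\label{prop:peaks}
\begin{enumerate}
\item[\rm(1)] $\E(\spn{G}-u)^2\le C\log^2n/n$.
\item[\rm(2)] Fix $p_0\in(0,1/2)$. There is a constant $\varepsilon>0$, depending also on $p_0$, with the following property. Call a singular point a \emph{peak} if its singular value exceeds $u-\varepsilon\sqrt n$. With probability at least $1-e^{-\varepsilon n}$, distinct peaks satisfy $\ip{X}{X'}<p_0$, and for each $Y\in\Xx$ with $\ip{G}{Y}>u-\varepsilon\sqrt n$ there is a peak $X$ such that
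\begin{equation}\label{eq:growth}
\ip{G}{Y}\le\ip{G}{X}-\varepsilon\sqrt n\,\|Y-X\|^2 .
\end{equation}
\end{enumerate}
\end{proposition}

\subsection{Conditioning on a singular point}

Let $X_0=\ee_1\otimes\dots\otimes\ee_1$. Let $R$ be obtained from $G$ by setting to zero all entries with at most one index above $1$. Conditioned on $X_0$ being critical with value $s$, the tensor $G$ has the law of $sX_0+R$. The Hessian at $X_0$ is then $W-sI$. Here $W$ is the symmetric matrix formed by the entries of $R$ with exactly two indices above $1$. It has zero diagonal blocks of sizes $d_j-1$, and independent standard Gaussian entries above these blocks. For orthogonally invariant $\chi$, the Kac--Rice formula becomes
\begin{equation}\label{eq:KR}
\E\sum_{X\text{ local max}}\chi(G,X)=\kappa\int e^{-s^2/2}\,\E\bigl[\chi(sX_0+R,X_0)\detp(sI-W)\bigr]\,ds ,
\end{equation}
where $\log\kappa=\frac12\sum_jd_j(1-\log d_j)+O(\log n)$ by Stirling's formula. Put
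\[
\Psi=\sum\nolimits_j\bigl(uw_j+d_j\log(y+w_j)-d_j\bigr)-\sum\nolimits_{i<j}w_iw_j .
\]
Using $d_j=w_j(w_j+y)$ and \eqref{eq:y}, we find
\begin{equation}\label{eq:balance}
\log\kappa-\tfrac12u^2+\Psi=\tfrac12\Bigl(\sum\nolimits_jd_j\log(1+z_j)-yu\Bigr)+O(\log n)=O(\log n).
\end{equation}
Lemma~\ref{lem:det} with $r=1$, $K=S_j=1$ and $\Lambda_j=s$ therefore gives
\begin{equation}\label{eq:density}
\kappa e^{-s^2/2}\bigl(\E\detp(sI-W)^2\bigr)^{1/2}\le n^Ce^{-y(s-u)} .
\end{equation}

\begin{lemma}\label{lem:bands}
Fix $p_0\in(0,1/2)$, and write $p=|\ip{X_0}{X}|$ for $X\in\Xx$. There is a constant $\varepsilon_0>0$, depending also on $p_0$, such that the following hold.
\begin{enumerate}
\item[\rm(1)] With probability at least $1-e^{-\varepsilon_0n}$, we have $\|W\|_{\mathrm{op}}\le u-\varepsilon_0\sqrt n$, and $|\ip{R}{X}|\le(u-\varepsilon_0\sqrt n)(1-p)$ whenever $p\ge p_0$.
\item[\rm(2)] With probability $1-o(1)$, we have $|\ip{R}{X}|\le(u+C\log n/\sqrt n)(1-p)$ for all $X$.
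\end{enumerate}
\end{lemma}

\begin{proof}
Write $X=\pm\bigotimes_j(q_j\ee_1+\sqrt{\alpha_j}\,v_j)$, where $q_j\in[0,1]$, $\alpha_j=1-q_j^2$, and the $v_j$ are unit vectors orthogonal to $\ee_1$. Then $p=q_1\cdots q_k$. By \eqref{eq:uppertail}, except with probability $e^{-cn}$, every block of $G$ has spectral norm at most $2u$. We will prove bounds for fixed radii, take a union bound over a grid of $n^{O(1)}$ radii of mesh $1/n$, and pass to all radii with error $O(n^{-1/2})$.

\textsc{Near $X_0$.} Consider unit vectors $\Delta=(\Delta_j)$ with $\|\Delta_j\|^2=a_j$ fixed. The field $\frac12\Delta^\top W\Delta$ has $\xi=\sum_{i<j}a_ia_jt_it_j$, so $\xi_0\le1$ and $\xi_j=a_j(1-a_j)$. By Lemma~\ref{lem:constants} and the bound $|u''|\le C/\sqrt n$, there is $\tilde y\in(0,y)$ with $u(\tilde y)\le u-4\lambda$, where $\lambda=c\sqrt n$. In Lemma~\ref{lem:compare} take $\tau_j=\lambda a_j/w_j(\tilde y)$ and use $\log(1+\tau)\le\tau$. The resulting bound is $\lambda^2+\lambda u(\tilde y)$. Hence $\max\Delta^\top W\Delta\le u-2\lambda$ except with probability $e^{-\lambda^2/2}$. The grid argument, applied to $\pm W$, gives $\|W\|_{\mathrm{op}}\le u-\lambda$ with probability at least $1-e^{-cn}$.

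Put $\alpha=\sum_j\alpha_j\le2k(1-p)$. Then $1-p=\alpha/2+O(\alpha^2)$ and
\[
|\ip{R}{X}|\le\tfrac12\|W\|_{\mathrm{op}}\,\alpha+C\sqrt n\,\alpha^{3/2}.
\]
This proves both assertions for $p\ge1-\delta$, where $\delta$ is a small constant.

\textsc{Away from $X_0$.} Fix $q$ and put $p_j=\prod_{i\ne j}q_i$. As a function of $(v_j)$, the field $F=\ip{R}{X}$ has
\[
\xi=\prod\nolimits_j(q_j^2+\alpha_jt_j)-p^2-\sum\nolimits_j\alpha_jp_j^2t_j .
\]
Thus $\xi_0=1-p^2-\sum_j\alpha_jp_j^2$ and $\xi_j=\alpha_j(1-p_j^2)$. Apply Lemma~\ref{lem:compare} with $\lambda=y$ and $\tau_j=z_j\alpha_j$; the cases $\alpha_j\in\{0,1\}$ follow by continuity. Using $y(y+w_j)=d_jz_j$ and then \eqref{eq:y}, we get
\begin{align*}
2\log\E e^{y\max F}&\le yu(1-p^2)-\sum\nolimits_jd_jz_j\alpha_jp_j^2+\sum\nolimits_jd_j\log(1+z_j\alpha_j)\\
&=2yu(1-p)-\sum\nolimits_jd_jD_j,
\end{align*}
where
\[
D_j=(1-p)^2\log(1+z_j)+p^2\frac{z_j\alpha_j}{1-\alpha_j}-\log(1+z_j\alpha_j).
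\]
We claim that $D_j>0$ when $0<\alpha_j<1$. The function
\[
\frac1{\log(1+x)}-\frac1x=\int_0^1\frac{(1+x)^t-1}{x}\,dt
\]
is strictly decreasing. Comparing its values at $z_j$ and $z_j\alpha_j$ gives
\[
\frac1{\log(1+z_j)}+\frac{1-\alpha_j}{z_j\alpha_j}<\frac1{\log(1+z_j\alpha_j)} .
\]
The claim now follows from $b(1-p)^2+b'p^2\ge(1/b+1/b')^{-1}$, valid for all $b,b'>0$.

So $\sum_jd_jD_j\ge0$ for all $q$. By compactness, $\sum_jd_jD_j\ge\varepsilon' n$ for $p_0/2\le p\le1-\delta/2$, where $\varepsilon'>0$ depends on $p_0$. Markov's inequality gives
\[
\Pp\bigl(\max|F|\ge u(1-p)+h\bigr)\le2\exp\Bigl(-yh-\tfrac12\sum\nolimits_jd_jD_j\Bigr).
\]
Take $h=-\varepsilon'n/(4y)$ for (1) and $h=C\log n/\sqrt n$ for (2). The grid argument completes the proof, since $\delta\le1-p\le1$ in the remaining range.
\end{proof}

\begin{lemma}\label{lem:detlower}
With probability $1-o(1)$, we have $\detp(sI-W)\ge n^{-C}e^\Psi$ for all $s\ge u$.
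\end{lemma}

\begin{proof}
We vary the block sizes while keeping the number $u$ fixed. Let $m$ be a real vector with $0\le m_j\le d_j$. The function
\[
x\mapsto x+\sum\nolimits_j\bigl(\sqrt{m_j+x^2/4}-x/2\bigr)
\]
is at most $u$ at $x=y$, and has derivative at least $u'(y)>0$ for $x\ge y$. So it equals $u$ at a unique point $x(m)\ge y$, which is smooth and nonincreasing in $m$. Let $w_j(m)$ be the $j$th summand at that point; it is nondecreasing in each coordinate of $m$. Put
\[
\rho_j(m)=x(m)+w_j(m)=u-\sum\nolimits_{i\ne j}w_i(m).
\]
Then $\rho_j$ is nonincreasing and $\rho_jw_j=m_j$. The function
\[
\Psi(m)=\sum\nolimits_j(uw_j+m_j\log\rho_j-m_j)-\sum\nolimits_{i<j}w_iw_j
\]
satisfies $\Psi(0)=0$, $\Psi(d)=\Psi$, and $\partial_j\Psi(m)=\log\rho_j(m)$.

For integral $m$, let $\mu(m)$ be $\E\det(uI-W)$ computed with block sizes $m_j$. Only permutations made of fixed points and transpositions contribute, so
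\[
\mu(m+\ee_j)=u\,\mu(m)-\sum\nolimits_{i\ne j}m_i\,\mu(m-\ee_i).
\]
It follows by induction that $\mu(m+\ee_j)\ge\rho_j(m)\mu(m)>0$. Indeed, the induction hypothesis and the monotonicity of $\rho_i$ give $m_i\mu(m-\ee_i)\le w_i(m)\mu(m)$. Since $\Psi(m+\ee_j)-\Psi(m)\le\log\rho_j(m)$, we get $\mu(m)\ge e^{\Psi(m)}$. For the block sizes $d_j-1$, this yields $\E\det(uI-W)\ge u^{-k}e^\Psi$.

Now let $\phi=\sum\log\max(|\lambda|,\varepsilon_0\sqrt n)$, summed over the eigenvalues $\lambda$ of $uI-W$, with $\varepsilon_0$ from Lemma~\ref{lem:bands} for $p_0=1/4$. This is a $C$-Lipschitz function of the entries of $W$, and $\E e^\phi\ge u^{-k}e^\Psi$. By Gaussian concentration, $\phi\ge\Psi-C\log n$ with probability $1-o(1)$. On the event of Lemma~\ref{lem:bands}(1), $\detp(sI-W)\ge e^\phi$ for all $s\ge u$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:peaks}}

(1) Let $v=u+C\log n/\sqrt n$ as in Lemma~\ref{lem:bands}(2). On the event of that lemma, $X_0$ is a global maximizer for $sX_0+R$ whenever $s\ge v$. The global maximizer for $G$ is almost surely unique, since $\spn{\cdot}$ is differentiable almost everywhere. In \eqref{eq:KR}, let $\chi$ indicate a global maximizer with value in $[v,v+n^{-1/2}]$. Lemma~\ref{lem:detlower} and \eqref{eq:balance} give
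\[
\Pp(\spn{G}\ge u)\ge n^{-C}.
\]
Let $\psi(x)$ be the normal quantile of $\Pp(\spn{G}\le x)$. We have shown that $\psi(u)\le b$ with $b=C\sqrt{\log n}$. By \eqref{eq:uppertail}, $\psi(u+h_0)\ge2b$ for some $h_0=O(\log n/\sqrt n)$. Ehrhard's inequality now gives $\psi(u-h)\le b(1-h/h_0)$ for $0\le h<u$. Together with \eqref{eq:uppertail}, this proves (1).

(2) Take a small constant $\varepsilon_1\le\varepsilon_0/2$. Consider the local maxima of value above $u-\varepsilon_1\sqrt n$ at which the conclusion of Lemma~\ref{lem:bands}(1) fails. By \eqref{eq:KR}, \eqref{eq:density} and Cauchy--Schwarz, their expected number is at most $n^C\exp(y\varepsilon_1\sqrt n-\varepsilon_0n/2)$. This is exponentially small if $\varepsilon_1$ is small enough. So we may assume that there are none, and also that $\spn{G}\le u+\varepsilon\sqrt n$, where $\varepsilon\le\varepsilon_1/2$ is chosen below. Since $1-\ip{X}{Y}=\frac12\|Y-X\|^2$, every local maximum $X$ of value above $u-\varepsilon_1\sqrt n$ then satisfies
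\begin{equation}\label{eq:localgrowth}
\ip{G}{Y}\le\ip{G}{X}-\tfrac14\varepsilon_0\sqrt n\,\|Y-X\|^2\qquad\text{whenever }\ip{X}{Y}\ge p_0 .
\end{equation}

Along a unit speed geodesic from such an $X$, the second derivative of $\ip{G}{\cdot}$ at $X$ is at most $-\varepsilon_0\sqrt n/2$, and the third derivative is $O(\sqrt n)$. So $X$ is the only critical point in a ball of some small constant radius. If $\varepsilon$ is small enough, \eqref{eq:localgrowth} shows that $\ip{G}{\cdot}<u-\varepsilon\sqrt n$ on the boundary of this ball.

Each component of the open set $\{\ip{G}{\cdot}>u-\varepsilon\sqrt n\}$ contains a local maximum, and therefore lies in one of these balls. This proves \eqref{eq:growth} and shows that every peak is a local maximum. If two distinct peaks had inner product at least $p_0$, then by \eqref{eq:localgrowth} each would be strictly lower than the other. \qed

\section{Volume of the ill-posed set}\label{sec:volume}

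Let $\Gamma_r=\max\{\Gamma(B)\mid B\in\Ssbar_r\}$. The next proposition shows that Theorem~\ref{thm:gain} is sharp up to its error term.

\begin{proposition}\label{prop:lower}
Let $r\le c\sqrt n/\log n$ and $0\le t\le cn$. With probability at least $1-2e^{-t}$,
\[
\Gamma_r\ge ru^2-C(r^2\log^2n+t).
\]
\end{proposition}

Let $\Omega$ be the event that $\spn{G}\le u+\log^2n/\sqrt n$ and that \eqref{eq:gain} holds with $t=\log^2n$ for every rank up to $\sqrt n$. Then $\Pp(\Omega)\ge1-e^{-c\log^2n}$.

\begin{lemma}\label{lem:orth}
There is a constant $p_0\in(0,10^{-4})$ such that the following holds on $\Omega$. Let $r\log^2n\le t\le cn/r$. Suppose $Y_1,\dots,Y_r\in\Xx$ satisfy $\ip{G}{Y_a}\ge u-t/\sqrt n$, and $\ip{Y_a}{Y_b}\le p_0$ for $a\ne b$. Then $\theta(Y_1,\dots,Y_r)^2\le Crt/n$.
\end{lemma}

\begin{proof}
Take any $m$ of the $Y_a$. Let $T$ be their sum, let $\theta$ refer to this subfamily, and let $\omega$ be the positive part of $\sum_{a\ne b}\ip{Y_a}{Y_b}$ over it. Then
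\begin{equation}\label{eq:sumgain}
\Gamma(uT)\ge mu^2-Cmt-u^2\omega .
\end{equation}
By \eqref{eq:gain}, $\sum_j\sum_{a\le m}(\sigma_{j,a}(T)-1)^2\le C(mt/n+\omega)$. If $\omega$ is below a small constant, Theorem~\ref{thm:rigid} therefore gives
\begin{equation}\label{eq:boot}
\theta^2\le C(mt/n+\omega).
\end{equation}
Since $\omega\le\theta^k$ and $k\ge3$, there are constants $\theta_0,C_1$ such that $\theta\le\theta_0$ implies $\theta^2\le C_1mt/n$.

For a pair we have $\omega\le2p_0$. So if $p_0$ and $c$ are small, \eqref{eq:boot} gives $\theta\le\theta_0$, and hence $\theta^2\le2C_1t/n$. Now induct on $m$. Adding one tensor to a family of size $m-1$ increases $\theta^2$ by at most $2C_1mt/n$. The new family thus has $\theta^2\le3C_1rt/n\le\theta_0^2$, which improves to $\theta^2\le C_1mt/n$.
\end{proof}

We fix this $p_0$ for the rest of the paper.

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
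\textsc{Probability one half.} Let $\delta=Ar\log^2n/n$, where $A$ is a large constant. For $a=1,\dots,2r$, put $G_a=\sqrt{1-\delta}\,G+\sqrt\delta\,G_a'$ with independent copies $G_a'$ of $G$. Let $Y_a\in\Xx$ maximize $\ip{G_a}{\cdot}$.

We have $\E\ip{G}{Y_a}=\sqrt{1-\delta}\,\E\spn{G}$ and $\ip{G}{Y_a}\le\spn{G}$. By Proposition~\ref{prop:peaks}(1), the deficit $\beta_a=(u-\ip{G}{Y_a})_+$ thus has $\E\beta_a\le C\delta\sqrt n$.

The tensor $Y_a$ is the gradient of $\spn{\cdot}$ at $G_a$. Let $v_l$ be the squared $L^2$ norm of the degree-$l$ part of the Hermite expansion of $\spn{\cdot}$. For $a\ne b$, the tensors $G_a$ and $G_b$ have correlation $1-\delta$, so
\[
\E\ip{Y_a}{Y_b}=\sum_{l\ge1}l(1-\delta)^{l-1}v_l\le\frac{\operatorname{Var}\spn{G}}{\delta}\le\frac{C}{Ar}.
\]
On $\Omega$, applying \eqref{eq:gain} to $u(Y_a+Y_b)$ gives $-\ip{Y_a}{Y_b}\le C(\beta_a+\beta_b)/\sqrt n+C\log^2n/n$. Hence
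\[
\E\ip{Y_a}{Y_b}_+\le\frac C{Ar}+C\delta\le\frac{p_0}{100r},
\]
provided we first take $A$ large and then take the constant in the bound on $r$ small.

Discard every $Y_a$ with $\beta_a>100\,\E\beta_a$, and one member of every pair with $\ip{Y_a}{Y_b}>p_0$. The expected number discarded is at most $r/25$. So with probability more than $1/2$, the event $\Omega$ holds and at least $r$ tensors remain. Lemma~\ref{lem:orth}, \eqref{eq:overlap} and \eqref{eq:sumgain} then give $\Gamma_r\ge x_0^2$, where $x_0=(ru^2-Cr^2\log^2n)^{1/2}$.

\textsc{High probability.} The quantity $\sqrt{\Gamma_r}=\max\{\ip{G}{B}\mid B\in\Ssbar_r,\ \|B\|\le1\}$ is a norm of $G$. Let $\psi(x)$ be the normal quantile of $\Pp(\sqrt{\Gamma_r}\le x)$. Since $\psi(x_0)\le0$ and $\psi$ is concave, $\psi(x_0-h)\le-\psi(x_0+h)$. That is,
\[
\Pp(\sqrt{\Gamma_r}\le x_0-h)\le\Pp(\sqrt{\Gamma_r}>x_0+h).
\]
Take $h=C(r^2\log^2n+t)/\sqrt{nr}$. By Theorem~\ref{thm:gain}, the right side is at most $2e^{-t}$.
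\end{proof}

\begin{corollary}\label{cor:shape}
Let $r\le c\sqrt n/\log n$ and $0\le t\le cn$. With probability at least $1-4e^{-t}$, the weak solution has rank $r$, and its decomposition $\sum_{a\le r}\lambda_aY_a$ with $\lambda_a>0$, $Y_a\in\Xx$ satisfies
\[
\sum\nolimits_a(\lambda_a/u-1)^2+\theta(Y_1,\dots,Y_r)^2\le C(r^2\log^2n+t)/n .
\]
\end{corollary}

\begin{proof}
Let $B$ be the weak solution. Comparing Theorem~\ref{thm:gain} with Proposition~\ref{prop:lower} gives $\sum_j\sum_{a\le r}(\sigma_{j,a}(B)/u-1)^2\le C(r^2\log^2n+t)/n$. If $c$ is small, Theorem~\ref{thm:rigid} applies to $B/u$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exist}]
The first assertion follows from Corollary~\ref{cor:shape} with $t=cn$ and a union bound over $r$.

Now let $k=3$. By \cite[Theorem 8.4]{dSL}, there are $T\in\Rr^{2\times2\times2}$ and $\delta>0$ such that no tensor in $\Rr^{4\times4\times4}$ within distance $\delta$ of $T$ has a best rank-$2$ approximation. Suppose that $A\in\Rr^{d_1\times d_2\times d_3}$ satisfies $\spn{A-T}<\delta/8$ and has a best rank-$2$ approximation $B$. Let $\Pi$ be the orthogonal projection onto a $4\times4\times4$ tensor subspace containing $T$ and $B$. Then $B$ is a best rank-$2$ approximation of $\Pi A$ in that subspace, and $\|\Pi A-T\|\le8\spn{A-T}<\delta$. This is a contradiction.

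Hence $G$ has no best rank-$2$ approximation when $\spn{G-\lambda T}\le2u$, where $\lambda=17u/\delta$. Shifting the Gaussian density, and using the symmetry of the ball and Jensen's inequality, we see that this event has probability at least $e^{-\lambda^2\|T\|^2/2}\,\Pp(\spn{G}\le2u)\ge e^{-Cn}$.
\end{proof}

\textit{Remark.} By Cauchy--Schwarz, $\Pp(A+G\in\mathcal E)\le e^{\|A\|^2/2}\,\Pp(G\in\mathcal E)^{1/2}$ for every measurable $\mathcal E$. So the first assertion of Theorem~\ref{thm:exist} also holds for $A+G$, where $A$ is any fixed tensor with $\|A\|\le c\sqrt n$. The example above shows that the order $\sqrt n$ cannot be improved when $k=3$.

\section{The Eckart--Young theorem}\label{sec:EY}

We match the terms of $B_r$ with peaks. To see that the first $r$ peaks are the ones selected, we need to know that near ties are unlikely.

\begin{lemma}\label{lem:ties}
Let $\pi(G)$ be the point of $\Ssbar_r$ nearest to $G$, and let $\gamma>0$ and $M\ge1$. The probability that $\|\pi(G)\|^2\le M$ and that some $B\in\Ssbar_r$ satisfies
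\[
\|G-B\|^2<\|G-\pi(G)\|^2+\gamma\|B-\pi(G)\|^2
\]
is at most $C\gamma M$.
\end{lemma}

\begin{proof}
We may assume $\gamma M\le1/2$, and we consider only tensors $A$ with a unique nearest point. Put
\[
\varrho(A)=\sup_{B\in\Ssbar_r,\ B\ne\pi(A)}\frac{2\ip{A-\pi(A)}{B-\pi(A)}}{\|B-\pi(A)\|^2}\le1 .
\]
The event in question is $\mathcal E=\{\varrho>1-\gamma,\ \|\pi\|^2\le M\}$. For $h\ge0$ let $F_h(A)=A+h\pi(A)$. Since $\Ssbar_r$ is a cone, we have $\pi(F_hA)=(1+h)\pi(A)$ and
\[
\varrho(F_hA)=\frac{\varrho(A)}{1+h},\qquad\|F_hA\|^2=\|A\|^2+(2h+h^2)\|\pi(A)\|^2 .
\]
Nearest point maps satisfy $\ip{A-A'}{\pi(A)-\pi(A')}\ge0$. So $F_h$ does not decrease distances, and hence does not decrease Lebesgue measure.

Take $1+h=(1-\gamma)^{-l}$ for the integers $0\le l\le1/(\gamma M)$. Then $h\le C/M$, so each set $F_h(\mathcal E)$ has Gaussian measure at least $c\,\Pp(\mathcal E)$. These sets are disjoint, since $\varrho$ takes values in disjoint intervals on them. The lemma follows.
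\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:EY}]
Let $\nu=r\log n/\sqrt n$, so that $\eta=n\nu^k$. We may take $\nu$ below any fixed constant. Except with probability $e^{-c\log^2n}$, the following all hold: the event $\Omega$, Proposition~\ref{prop:peaks}(2), and Proposition~\ref{prop:lower} and Corollary~\ref{cor:shape} with $t=\log^2n$ for the ranks $r$ and $2r$.

\textsc{Matching terms with peaks.} Let $m\in\{r,2r\}$ and $B_m=\sum_{a\le m}\lambda_aY_a$. Then $\lambda_a=u(1+O(\nu))$ and $\theta(Y_1,\dots,Y_m)\le C\nu$. Optimality in $\lambda_a$ gives $\ip{G}{Y_a}=\ip{B_m}{Y_a}=u(1+O(\nu))$. So \eqref{eq:growth} assigns to $Y_a$ a peak $X_{i(a)}$, and $\|Y_a-X_{i(a)}\|^2\le C\nu$. In particular the indices $i(a)$ are distinct. By \eqref{eq:overlap},
\[
\Gamma(B_m)\le\sum\nolimits_a\bigl(2\lambda_a\ip{G}{Y_a}-\lambda_a^2\bigr)+C\eta .
\]
Use \eqref{eq:growth} again, together with the identity $\|\lambda Y-sX\|^2=(\lambda-s)^2+\lambda s\|Y-X\|^2$. This gives
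\begin{equation}\label{eq:match}
\Gamma(B_m)\le\sum_{a\le m}s_{i(a)}^2-c\sum_{a\le m}\|\lambda_aY_a-s_{i(a)}X_{i(a)}\|^2+C\eta .
\end{equation}

\textsc{The truncated sum.} For $m=2r$, \eqref{eq:match} and Proposition~\ref{prop:lower} give
\[
rs_1^2+rs_r^2\ge2ru^2-Cr^2\log^2n .
\]
Since $s_1\le u+\log^2n/\sqrt n$, it follows that $s_r\ge u-Cr\log^2n/\sqrt n$. Thus $X_1,\dots,X_r$ are peaks, and Lemma~\ref{lem:orth} gives $\theta(X_1,\dots,X_r)\le C\nu$. By \eqref{eq:overlap}, the tensor $T_r=\sum_{a\le r}s_aX_a$ has
\[
\Gamma(T_r)=s_1^2+\dots+s_r^2+O(\eta).
\]
Now take $m=r$ and compare \eqref{eq:match} with $\Gamma(T_r)\le\Gamma(B_r)$. This proves (1), and also
\[
\sum\nolimits_{a\le r}\|\lambda_aY_a-s_{i(a)}X_{i(a)}\|^2\le C\eta .
\]

\textsc{Identifying the peaks.} It remains to show that $\{i(1),\dots,i(r)\}=\{1,\dots,r\}$. Apply Lemma~\ref{lem:ties} with $M=Cnr$ and with $\gamma$ a large constant multiple of $\eta/n$. By (1), outside a further event of probability at most $Cr\eta$, we have $\|T_r-B_r\|\le u/4$.

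Suppose some $a\le r$ is not among the $i(b)$. Then $\ip{Y_b}{X_a}\le p_0+C\sqrt\nu\le2p_0$ for every $b$. The Gram matrices of the factors of the $Y_b$ have operator norm at most $2$, so the arithmetic--geometric mean inequality gives $\sum_b|\ip{Y_b}{X_a}|^{2/k}\le2$. Since $\lambda_b\le2u$,
\[
\ip{B_r}{X_a}\le4u\,(2p_0)^{1-2/k}\le u/4 .
\]
But $\ip{T_r}{X_a}\ge3u/4$. This contradicts $\|T_r-B_r\|\le u/4$, and proves (2).

Finally, (2) gives $\|B_r-T_r\|^2\le Cr\eta$. For $r\le n^{1/9}$ we have $r\eta\to0$, because $(k+1)/9<k/2-1$ for all $k\ge3$.
\end{proof}

\section{Closing remarks}

Our results concern the uniform distribution on spaces whose dimensions are all large and comparable. They do not cover flat formats such as $n\times n\times2$, for which see \cite{Steg,BF}. Nor do they protect data with strong structure: the proof of Theorem~\ref{thm:exist} exhibits a signal of norm $C\sqrt n$ whose ill-posedness survives the addition of noise. Theorem~\ref{thm:EY} describes the optimum, but does not give an efficient way to find the leading singular points.

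The restriction $r\le c\sqrt n/\log n$ arises because our estimates of the gain have errors of order $r^2\log^2n$, while Theorems~\ref{thm:rigid} and~\ref{thm:gain} charge only order $n$ for a jump in rank. We expect best approximations to exist with high probability for much larger $r$, at least up to $\min\{d_1,\dots,d_k\}$. We have not proved this.

\end{document}
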